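\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\p}{\mathop{\mathbb{P}}}
\newcommand{\trnc}{\operatorname{trnc}}
\newcommand{\forr}{\operatorname{forr}}

\title{A Short Proof of the Lower Bound for XOR of Forrelations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Girish, Raz and Zhan~\cite{grz} proved that if a family of Boolean functions is closed under restrictions and has level-$2k$ Fourier mass at most $\alpha^k$, then its members have advantage $O(\alpha^k/N^{k/2})$ in computing the \textsc{xor} of $k$ copies of Forrelation. Their proof analyzes a random walk with $k$-dimensional time. Wu~\cite{wuxor} simplified it using stopped Brownian motions and Dynkin's formula.

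We give a short, self-contained proof that uses no stochastic process. One integration by parts, in one real variable, gives an exact formula for the advantage on a single copy, with the truncation of the Gaussian already included. The formula for $k$ copies is the product of $k$ such formulas. The proof applies to the original hard distributions and gives a slightly stronger bound.
\end{abstract}

\section{Introduction}

The Forrelation problem of Aaronson~\cite{aaronson} and Aaronson and Ambainis~\cite{aa} asks whether one string of $N$ signs is correlated with the Hadamard transform of another. It is easy for quantum algorithms. Raz and Tal~\cite{raztal} showed that it is hard for bounded-depth circuits. Chattopadhyay, Hatami, Lovett and Tal~\cite{chlt} observed that the argument needs only closure under restrictions and a bound on the Fourier mass at level~2.

A classical algorithm can always achieve an advantage of roughly $1/\sqrt N$ on one instance. To go below this, Girish, Raz and Zhan~\cite{grz} considered the \textsc{xor} of $k$ instances, denoted $F^{(k)}$. Their main theorem bounds the advantage in terms of the Fourier mass at level $2k$. Together with Fourier bounds for decision trees, communication protocols and bounded-depth circuits, it yields quantum-classical separations in which the classical advantage is quasipolynomially small. This paper gives a simpler proof of that theorem.

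\subsection{The Main Theorem}

For a family $\mathcal H$ of functions, let $L_{2k}(\mathcal H)$ be the supremum of $\sum_{|S|=2k}|\widehat f(S)|$ over $f\in\mathcal H$. The remaining definitions are in Section~\ref{sec:prelim}.

\medskip\noindent
{\bf Main Theorem}~\cite{grz} {\it (Informal) Let $k=o(N^{1/50})$. There are distributions $\sigma_0^{(k)}$ on the \textsc{no} instances and $\sigma_1^{(k)}$ on the \textsc{yes} instances of $F^{(k)}$ for which the following holds. If $\mathcal H$ is a restriction-closed family of functions from $\{-1,1\}^{2kN}$ to $[-1,1]$, and $\alpha^k=\max(L_{2k}(\mathcal H),1)$, then every $f\in\mathcal H$ satisfies
\[
\Big|\E_{\sigma_0^{(k)}}[f]-\E_{\sigma_1^{(k)}}[f]\Big|\le O\left(\frac{\alpha^k}{N^{k/2}}\right).
\]}

\subsubsection*{Our Result:}

We prove both formal versions of this statement, Theorem~3.1 and Corollary~3.3 of~\cite{grz}, with the same distributions and parameters. In the first we gain a factor of $(2\epsilon)^k$, where $\epsilon=1/(60k^2\ln N)$, and we remove the additive error term and the upper bound on $k$. The analytic tools are the fundamental theorem of calculus, integration by parts on the real line, and standard tail bounds. The separations of~\cite{grz} follow from these two statements as before, and we do not repeat them.

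\subsubsection*{Related Work:}

The proof in~\cite{grz} splits each Gaussian into $16N^{2k}$ small steps. It bounds one step using moments of all orders, sums the steps by a $k$-dimensional telescoping identity, and controls the truncation at each step by an estimate from~\cite{raztal}. Hypercontractivity is used to show that the distributions respect the promise of $F^{(k)}$.

The simplest earlier proof that we know is due to Wu~\cite{wuxor}, extending the case $k=1$ from~\cite{wu}. It replaces each truncated Gaussian by a Brownian motion stopped on leaving a cube, and applies Dynkin's formula inside an induction on $k$. For these modified distributions it already gives the factor $\epsilon^k$ with no additive error. Our proof has no counterpart of the Brownian motions, the stopping times, Dynkin's formula or the induction, and it leaves the distributions unchanged.

The closest work in technique is that of Bansal and Sinha~\cite{bs}, on a different problem called $k$-Forrelation. They point out that Gaussian interpolation can replace stochastic calculus for a single copy. They also treat independent Gaussians separately, one monomial at a time, and prove integration by parts identities for rounded Gaussians. We use both of the latter ideas. Our Claim~\ref{claim:parts} is an identity of this kind, and is an instance of the classical kernel identity of Stein~\cite{stein}. The random restriction in Lemma~\ref{lem:derivatives} goes back to~\cite{chhl,chlt}, and we use it in the form given by Wu~\cite{wu,wuxor}.

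Our contribution is the single-copy formula of Lemma~\ref{lem:single} and its proof. The earlier arguments move both halves of the Gaussian vector along a walk or an interpolation. We hold one half fixed and scale the other half \emph{after} truncating it. This makes the multivariate interpolation formula unnecessary. It also means that the truncation function is differentiated only once, so it does not have to be smoothed, removed or replaced by a stopping rule.

\subsection{Overview of Proof of the Main Theorem}

Ignore truncation for the moment. One forrelated instance is a pair $(x,y)$, where $y$ has independent $\mathcal N(0,\epsilon)$ coordinates and $x=H_Ny$. The advantage of a multilinear polynomial $h$ is $\E[h(x,y)]-h(0,0)$. The coordinates of $x$ are also independent, so $h(0,0)=\E[h(x,0)]$. Hence, for $t$ uniform in $[0,1]$, the advantage is
\[
\E\big[h(x,y)-h(x,0)\big]
=\sum_j\E\big[y_j\,(\partial_{y_j}h)(x,ty)\big]
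=\epsilon\sum_{i,j}H_N(i,j)\,\E\big[(\partial_{x_i}\partial_{y_j}h)(x,ty)\big].
\]
The first equality is the fundamental theorem of calculus. The second is integration by parts in $y_j$: by multilinearity, $(\partial_{y_j}h)(x,ty)$ depends on $y_j$ only through $x=H_Ny$. With truncation, the same computation goes through, and the factor $\epsilon$ becomes a random weight in $[0,\epsilon]$.

So the advantage on one copy is an average of second derivatives, with weights of size at most $\epsilon/\sqrt N$ that do not depend on $h$. Multiplying $k$ such identities gives derivatives of order $2k$, with weights of size at most $(\epsilon/\sqrt N)^k$. A random restriction turns these derivatives into Fourier coefficients at level $2k$.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:main} the formal statements. Section~\ref{sec:single} proves the formula for one copy, Section~\ref{sec:derivatives} bounds the derivatives, and Section~\ref{sec:proof} combines the two. The appendix checks that the hard distributions respect the promise of $F^{(k)}$.

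\section{Preliminaries}\label{sec:prelim}

Throughout, $N\ge2$ is a power of two, $k\ge 1$ is an integer, and $\epsilon=\frac1{60k^2\ln N}$. We write $\mathcal U$ for the uniform distribution on $\{-1,1\}^{2N}$.

\paragraph*{Fourier Analysis}
We regard $f:\{-1,1\}^M\to\mathbb R$ as the multilinear polynomial $\sum_S\widehat f(S)\prod_{i\in S}z_i$ on $\mathbb R^M$. Write $\partial_S=\prod_{i\in S}\partial/\partial z_i$, so that $\widehat f(S)=\partial_Sf(0)$. Put $L_d(f)=\sum_{|S|=d}|\widehat f(S)|$ and $L_d(\mathcal H)=\sup_{f\in\mathcal H}L_d(f)$. By multilinearity,
\begin{equation}\label{eq:indep}
\E[f(z)]=f(\E[z])\qquad\text{whenever the coordinates of $z$ are independent.}
\end{equation}

\subsection{The Forrelation Problem}

Let $H_N$ be the normalized Hadamard matrix. We use only that it is symmetric and orthogonal, with entries $\pm1/\sqrt N$. For $z=(x,y)\in\mathbb R^N\times\mathbb R^N$, let $\forr(z)=\frac1N\langle x,H_Ny\rangle$.

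\begin{definition}
For $z\in\{-1,1\}^{2N}$, set $F(z)=-1$ if $\forr(z)\ge\epsilon/2$ and $F(z)=1$ if $\forr(z)\le\epsilon/4$, and leave $F(z)$ undefined otherwise. Set $F^{(k)}(z_1,\dots,z_k)=\prod_{r=1}^kF(z_r)$. The inputs with value $-1$ are the \textsc{yes} instances, and those with value $1$ are the \textsc{no} instances.
\end{definition}

\subsection{The Hard Distributions}

Let $\mathcal G$ be the distribution of $(x,y)$, where $x\sim\mathcal N(0,\epsilon\mathbb I_N)$ and $y=H_Nx$. Then also $y\sim\mathcal N(0,\epsilon \mathbb I_N)$ and $x=H_Ny$. The Gaussian tail bound and a union bound give
\begin{equation}\label{eq:tail}
\p_{z\sim\mathcal G}\big[z\notin[-1/2,1/2]^{2N}\big]\le 4Ne^{-1/(8\epsilon)}=4N^{1-7.5k^2}=:\eta .
\end{equation}
Let $\trnc(u)=\max(-1,\min(1,u))$, applied to vectors coordinate by coordinate. To \emph{round} a point $z\in[-1,1]^{2N}$ is to sample $z'\in\{-1,1\}^{2N}$ with independent coordinates and $\E[z']=z$.

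\begin{definition}\label{def:hard}
Let $\tilde{\mathcal G}$ be the distribution obtained by sampling $z\sim\mathcal G$ and rounding $\trnc(z)$. For $R\subseteq[k]$, let $\tilde{\mathcal G}^R\mathcal U^{\bar R}$ be the distribution of $k$ independent blocks, where block $r$ is drawn from $\tilde{\mathcal G}$ if $r\in R$ and from $\mathcal U$ otherwise. For $b\in\{0,1\}$, let
\[
\tilde\mu_b^{(k)}=2^{1-k}\sum_{R\subseteq[k],\ |R|\equiv b\ (\mathrm{mod}\ 2)}\tilde{\mathcal G}^R\mathcal U^{\bar R},
\]
and let $\sigma_b^{(k)}$ be $\tilde\mu_b^{(k)}$ conditioned on $F^{(k)}(z)=(-1)^b$.
\end{definition}

These are the distributions of~\cite{grz}. The next lemma, a version of their Lemma~2.11, is needed only to pass from $\tilde\mu_b^{(k)}$ to $\sigma_b^{(k)}$. We prove it in the appendix.

\begin{lemma}\label{lem:support}
If $k=o(N^{1/50})$ and $N$ is large enough, then for $b\in\{0,1\}$, a sample $z\sim\tilde\mu_b^{(k)}$ satisfies $F^{(k)}(z)=(-1)^b$ with probability at least $1-2k\eta$.
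\end{lemma}

\subsection{Closure under Restrictions}

For $\rho\in\{-1,1,*\}^M$ and $u\in\mathbb R^M$, let $\rho(u)$ be $\rho$ with each $*$ replaced by the corresponding coordinate of $u$. Let $f_\rho(u)=f(\rho(u))$. A family $\mathcal H$ is \emph{closed under restrictions} if $f_\rho\in\mathcal H$ for all $f\in\mathcal H$ and all $\rho$.

\section{The Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\mathcal H$ be a family of functions from $\{-1,1\}^{2kN}$ to $\mathbb R$ that is closed under restrictions. Then every $f\in\mathcal H$ satisfies
\[
\Big|\E_{\tilde\mu_0^{(k)}}[f]-\E_{\tilde\mu_1^{(k)}}[f]\Big|\le3\left(\frac{2\epsilon}{\sqrt N}\right)^kL_{2k}(\mathcal H).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Suppose in addition that $f$ takes values in $[-1,1]$, that $k=o(N^{1/50})$, and that $N$ is large enough. Then
\[
\Big|\E_{\sigma_0^{(k)}}[f]-\E_{\sigma_1^{(k)}}[f]\Big|\le3\left(\frac{2\epsilon}{\sqrt N}\right)^kL_{2k}(\mathcal H)+N^{-6k^2}.
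\]
\end{corollary}

Since $2\epsilon<1$, both bounds are $O(L_{2k}(\mathcal H)/N^{k/2})+o(1/N^{k/2})$, which is the bound in Theorem~3.1 and Corollary~3.3 of~\cite{grz}. In particular, Corollary~\ref{cor:main} implies the Main Theorem stated in the introduction.

\section{Analysis of a Single Copy}\label{sec:single}

\begin{lemma}\label{lem:single}
There are a random point $\xi\in[-1,1]^{2N}$ and random weights $(w_{ij})_{i,j\in[N]}$, defined on one probability space, such that every multilinear polynomial $h$ on $\mathbb R^N\times\mathbb R^N$ satisfies
\[
\E_{\tilde{\mathcal G}}[h]-\E_{\mathcal U}[h]=\E\Big[\sum_{i,j\in[N]}w_{ij}\,(\partial_{x_i}\partial_{y_j}h)(\xi)\Big].
\]
Moreover, $|w_{ij}|\le\epsilon/\sqrt N$ always, and $\p\big[\xi\notin[-1/2,1/2]^{2N}\big]\le\eta$.
\end{lemma}

We use the following form of integration by parts.

\begin{claim}\label{claim:parts}
There is a function $\tau:\mathbb R\to[0,\epsilon]$ such that, for $u\sim\mathcal N(0,\epsilon)$ and every bounded, continuous, piecewise polynomial $g:\mathbb R\to\mathbb R$ with finitely many pieces,
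\[
\E[\trnc(u)\,g(u)]=\E[\tau(u)\,g'(u)].
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:parts}]
Let $\varphi$ be the density of $\mathcal N(0,\epsilon)$, and define $\tau$ by $\tau(u)\varphi(u)=\int_u^\infty\trnc(v)\varphi(v)\,dv$. The integrand is odd, so the lower limit can be replaced by $|u|$. Thus
\[
0\le\tau(u)\varphi(u)\le\int_{|u|}^\infty v\varphi(v)\,dv=\epsilon\varphi(u).
\]
The function $\tau\varphi$ vanishes at $\pm\infty$ and has derivative $-\trnc\cdot\varphi$. Integrating by parts gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Let $(x,y)\sim\mathcal G$, and let $t$ be independent and uniform in $[0,1]$. Put $\bar x=\trnc(x)$, $\bar y=\trnc(y)$, and
\[
\xi=(\bar x,\,t\bar y),\qquad w_{ij}=H_N(i,j)\cdot\mathbf 1_{|x_i|<1}\cdot\tau(y_j).
\]
The bound on $w_{ij}$ follows from $0\le\tau\le\epsilon$, and the bound on $\xi$ follows from~\eqref{eq:tail}.

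By~\eqref{eq:indep}, $\E_{\tilde{\mathcal G}}[h]=\E[h(\bar x,\bar y)]$. The coordinates of $\bar x$ are independent with mean zero, so~\eqref{eq:indep} also gives $\E_{\mathcal U}[h]=h(0,0)=\E[h(\bar x,0)]$. By the fundamental theorem of calculus along the segment from $(\bar x,0)$ to $(\bar x,\bar y)$,
\begin{equation}\label{eq:segment}
\E_{\tilde{\mathcal G}}[h]-\E_{\mathcal U}[h]=\E\big[h(\bar x,\bar y)-h(\bar x,0)\big]=\sum_{j\in[N]}\E\big[\trnc(y_j)\,(\partial_{y_j}h)(\xi)\big].
\end{equation}
Fix $j$, and condition on $t$ and on all coordinates of $y$ other than $y_j$. Then $y_j$ is still distributed as $\mathcal N(0,\epsilon)$, and $(\partial_{y_j}h)(\xi)$ is a function $g(y_j)$. As $h$ is multilinear, the polynomial $\partial_{y_j}h$ does not contain the variable $y_j$. So $g$ depends on $y_j$ only through $\bar x=\trnc(H_Ny)$. It follows that $g$ is as in Claim~\ref{claim:parts}, and that outside finitely many points,
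\[
g'(y_j)=\sum_{i\in[N]}H_N(i,j)\cdot\mathbf 1_{|x_i|<1}\cdot(\partial_{x_i}\partial_{y_j}h)(\xi).
\]
By Claim~\ref{claim:parts}, the $j$-th term of~\eqref{eq:segment} therefore equals $\E\big[\sum_iw_{ij}(\partial_{x_i}\partial_{y_j}h)(\xi)\big]$.
\end{proof}

\section{Derivatives Away from the Origin}\label{sec:derivatives}

\begin{lemma}\label{lem:derivatives}
Let $\mathcal H$ be a family of functions on $\{-1,1\}^M$ that is closed under restrictions. Let $f\in\mathcal H$ and $d\in\mathbb N$.
\begin{enumerate}
\item If $z\in[-1/2,1/2]^M$, then $\sum_{|S|=d}|\partial_Sf(z)|\le2^dL_d(\mathcal H)$.
\item If $z\in[-1,1]^M$ and $|S|=d$, then $|\partial_Sf(z)|\le L_d(\mathcal H)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:derivatives}]
(1.) Independently for each $i$, let $\rho_i$ be $*$ with probability $\frac12$ and $\pm1$ with probability $\frac14\pm\frac{z_i}2$. By~\eqref{eq:indep}, $\E[f_\rho(u)]=f(z+u/2)$ for all $u\in\mathbb R^M$. Applying $\partial_S$ at $u=0$ gives $\partial_Sf(z)=2^{|S|}\E[\widehat{f_\rho}(S)]$. Now take absolute values and sum over $|S|=d$.

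(2.) The polynomial $\partial_Sf$ is multilinear and contains only variables outside $S$. Its absolute value on $[-1,1]^M$ is therefore maximized by setting each of these variables to $\pm1$. This setting is a restriction $\rho$, and the resulting value is $|\widehat{f_\rho}(S)|\le L_d(\mathcal H)$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $k$ independent copies $(\xi^{(r)},w^{(r)})$ of the pair in Lemma~\ref{lem:single}, and let $\Xi=(\xi^{(1)},\dots,\xi^{(k)})$. Let $\mathcal S$ be the collection of the $N^{2k}$ sets $S\subseteq[2kN]$ that consist of one coordinate $x_{i_r}$ and one coordinate $y_{j_r}$ from each block $r\in[k]$. For such a set, let $W_S=\prod_{r}w^{(r)}_{i_rj_r}$. We claim that
\begin{equation}\label{eq:product}
\Delta:=\E_{\tilde\mu_0^{(k)}}[f]-\E_{\tilde\mu_1^{(k)}}[f]=(-1)^k\,2^{1-k}\,\E\Big[\sum_{S\in\mathcal S}W_S\,\partial_Sf(\Xi)\Big].
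\end{equation}
Both sides are linear in $f$, so it is enough to check this for a monomial $f=h_1(z_1)\cdots h_k(z_k)$. In that case Definition~\ref{def:hard} gives
\[
\Delta=2^{1-k}\sum_{R\subseteq[k]}(-1)^{|R|}\prod_{r\in R}\E_{\tilde{\mathcal G}}[h_r]\prod_{r\notin R}\E_{\mathcal U}[h_r]
=(-1)^k\,2^{1-k}\prod_{r=1}^k\Big(\E_{\tilde{\mathcal G}}[h_r]-\E_{\mathcal U}[h_r]\Big).
\]
Apply Lemma~\ref{lem:single} to the $r$-th factor using the $r$-th copy. By independence, the product of the $k$ expectations is the expectation in~\eqref{eq:product}. This proves the claim.

We have $|W_S|\le(\epsilon/\sqrt N)^k$. If $\Xi\in[-1/2,1/2]^{2kN}$, then $\sum_{S\in\mathcal S}|\partial_Sf(\Xi)|\le4^kL_{2k}(\mathcal H)$ by item~1 of Lemma~\ref{lem:derivatives}. The other case has probability at most $k\eta$, and there the sum is at most $N^{2k}L_{2k}(\mathcal H)$ by item~2. Since $k\eta N^{2k}\le4kN^{-4.5k^2}\le1$, we conclude that
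\[
|\Delta|\le2^{1-k}\left(\frac\epsilon{\sqrt N}\right)^k(4^k+1)\,L_{2k}(\mathcal H)\le3\left(\frac{2\epsilon}{\sqrt N}\right)^kL_{2k}(\mathcal H).
\]
This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary~\ref{cor:main}}

Conditioning on an event of probability $1-\delta$ changes the mean of a $[-1,1]$-valued function by at most $2\delta$. By Lemma~\ref{lem:support}, replacing both distributions $\tilde\mu_b^{(k)}$ by $\sigma_b^{(k)}$ changes $\Delta$ by at most $8k\eta=32kN^{1-7.5k^2}$. This is at most $N^{-6k^2}$ for $N\ge1024$.\qed

\appendix
\section{The Hard Distributions Respect the Promise}

We use Hoeffding's inequality~\cite{hoeffding} in the following form. If $v\in\{-1,1\}^N$ has independent coordinates and $c\in\mathbb R^N$ satisfies $\|c\|_2^2\le N$, then $\p\big[|\langle c,v-\E[v]\rangle|\ge s\big]\le2e^{-s^2/(2N)}$ for all $s>0$.

\begin{proof}[Proof of Lemma~\ref{lem:support}]
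Let $z'=(x',y')$ be the rounding of a fixed point $z=(x,y)\in[-1,1]^{2N}$. Then
\[
N\big(\forr(z')-\forr(z)\big)=\langle H_Ny',\,x'-x\rangle+\langle H_Nx,\,y'-y\rangle .
\]
Both $H_Ny'$ and $H_Nx$ have squared norm at most $N$. Apply Hoeffding's inequality with $s=\epsilon N/8$ to each term, conditioning on $y'$ for the first. This gives
\begin{equation}\label{eq:rounding}
\p\big[|\forr(z')-\forr(z)|\ge\epsilon/4\big]\le\beta:=4e^{-\epsilon^2N/128}.
\end{equation}
Taking $z=0$ shows that a sample from $\mathcal U$ has $F=1$ except with probability at most $\beta$.

Now let $z=(x,y)\sim\mathcal G$, so that $\forr(z)=\|x\|_2^2/N$. We have $\E[e^{-\|x\|_2^2/(6\epsilon)}]=(3/4)^{N/2}$, and Markov's inequality gives
\[
\p[\forr(z)\le3\epsilon/4]\le e^{N/8}(3/4)^{N/2}\le e^{-N/64}.
\]
By~\eqref{eq:tail}, $\trnc(z)=z$ except with probability at most $\eta$. Together with~\eqref{eq:rounding}, this shows that a sample from $\tilde{\mathcal G}$ has $F=-1$ except with probability at most $\eta+e^{-N/64}+\beta$.

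For $k=o(N^{1/50})$ and large $N$, we have $e^{-N/64}+\beta\le5\exp(-N^{0.9})$, whereas $\eta\ge\exp(-N^{0.05})$. So in both cases the failure probability is at most $2\eta$. By a union bound over the $k$ blocks, a sample from $\tilde{\mathcal G}^R\mathcal U^{\bar R}$ has $F^{(k)}=(-1)^{|R|}$ except with probability at most $2k\eta$. Averaging over the sets $R$ with $|R|\equiv b\pmod 2$ proves the lemma.
\end{proof}

\end{document}
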